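\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\title[The Erd\H{o}s--Tuza--Valtr conjecture for 4-caps]{A short proof of the Erd\H{o}s--Tuza--Valtr conjecture for 4-caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Tuza, and Valtr conjectured the largest size of a planar point set in general position with no convex $n$-gon, no $a$-cap, and no $b$-cup. Baek settled the case $(a,b)=(4,n)$ by showing that $\binom{n-1}{2}+2$ points always contain a 4-cap or a convex $n$-gon.

We give a short, self-contained proof of this theorem. The new observation is that a planar set with no 4-cap has a point that is not an endpoint of any 3-cap. Once that point is set aside, it is enough to find a single suitable cup, where the original proof needs an interweaved pair. A brief supplement recovers Baek's extension to ordered hypergraphs.
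\end{abstract}

\maketitle

\section{Introduction}

All planar sets in this paper are finite and in \emph{general position}: their points have distinct $x$-coordinates, and no three are collinear. By an \emph{$n$-gon} we mean the vertex set of a convex polygon with $n$ vertices.

\begin{conjecture}[Erd\H{o}s--Szekeres \cite{ES35,ES60}]
\label{conj:es}
The largest planar set with no $n$-gon has $2^{n-2}$ points.
\end{conjecture}

Erd\H{o}s and Szekeres proved the upper bound $\binom{2n-4}{n-2}$ and constructed sets of the conjectured size. Suk \cite{Suk} lowered the upper bound to $2^{n+o(n)}$. The error term was sharpened in \cite{HMPT}, and further improvements are announced in \cite{HSS,Poly}. Our concern is an exact form of the problem, in which caps and cups are also forbidden.

\begin{definition}
An \emph{$a$-cap} is a set of $a$ points on the graph of a concave function, and a \emph{$b$-cup} is a set of $b$ points on the graph of a convex function. We write $N(n,a,b)$ for the largest size of a planar set with no $n$-gon, no $a$-cap, and no $b$-cup.
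\end{definition}

\begin{conjecture}[Erd\H{o}s--Tuza--Valtr \cite{ETV}]
\label{conj:etv}
If $2\le a,b\le n\le a+b-2$, then
\[
N(n,a,b)=\sum_{i=n-b}^{a-2}\binom{n-2}{i}.
\]
\end{conjecture}

The two conjectures are equivalent \cite{ETV}. The cases $n\ge a+b-3$ of Conjecture \ref{conj:etv} follow from the classical theorem on cups and caps \cite{ES35}, and Baek and Balko \cite{BB} have proved a relaxation of Conjecture \ref{conj:es} for so-called split polygons. We reprove the following case of Conjecture \ref{conj:etv}, which lies beyond the classical range.

\begin{theorem}[Main Theorem; Baek {\cite[Theorem 1.6]{Baek}}]
\label{thm:main}
Let $n\ge3$. Every planar set of at least $\binom{n-1}{2}+2$ points contains a 4-cap or an $n$-gon. The bound is sharp, so $N(n,4,n)=\binom{n-1}{2}+1$.
\end{theorem}

The only earlier proof we know is the one in \cite{Baek}. It embeds the set in a triangular grid, following Moshkovitz and Shapira \cite{MS}, and finds two \emph{laced} $(n-1)$-cups whose endpoints interweave. The induction that produces the pair must keep the endpoints in order. It runs in both mirror images, and it needs a separate case analysis when both directions are blocked. One more lemma, from Balko and Valtr \cite{BV}, handles two cups that meet end to start.

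Our proof replaces one of the two cups by a single point, the \emph{pivot}, which is chosen in advance. The grid, the interweaving, the two-sided induction with its case analysis, the Balko--Valtr lemma, and the cups-caps theorem are then all unnecessary. Three steps remain.
\begin{enumerate}
\item A planar set with no 4-cap has a pivot $q$ (Lemma \ref{lem:pivot}).
\item The remaining points contain a laced $(n-1)$-cup $C$ (Lemma \ref{lem:one}).
\item Either $C$ or the two cups that lace it form an $n$-gon with $q$ (Lemma \ref{lem:finish}).
\end{enumerate}

The contribution of this paper is step (1) and the resulting reduction to one cup. Laced cups, the deletion used in step (2), and the dichotomy in step (3) are due to Baek, who also remarks without proof that his deletion yields a single laced cup \cite[end of Section 5]{Baek}. The proof of step (1) is an instance of the theorem of Sands, Sauer, and Woodrow \cite{SSW} on two-colored tournaments. Setting a point aside to complete a cup later is an idea familiar from T\'oth and Valtr \cite{TV}. None of these results is assumed below.

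Section \ref{sec:model} fixes the language, Section \ref{sec:pivot} finds the pivot, and Section \ref{sec:laced} proves Theorem \ref{thm:main}. Section \ref{sec:general} is not needed for Theorem \ref{thm:main}. It proves Baek's set-theoretic extension (Theorem \ref{thm:set}) by a shortened form of his two-cup argument.

\section{Configurations and their edges}
\label{sec:model}

We use the combinatorial model of \cite{SP}, in the form given in \cite{Baek}.

\begin{definition}
A \emph{configuration} is a finite linearly ordered set of points in which each triple is declared to be either a cap or a cup. A sequence $x_1<\dots<x_k$, written $x_1\cdots x_k$, is a \emph{$k$-cup from $x_1$ to $x_k$} if every three consecutive terms form a cup. A \emph{$k$-cap} is defined likewise, and $k=1,2$ are allowed. A \emph{$(3,n-1)$-gon} consists of a 3-cap and an $(n-1)$-cup that have the same first point and the same last point.
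\end{definition}

A planar set, ordered by $x$-coordinate, is a configuration with the usual caps and cups. In a planar set, both an $n$-cup and a $(3,n-1)$-gon are $n$-gons. Indeed, in the latter the cap lies above the chord joining the endpoints and the cup lies below it.

\begin{theorem}[Baek {\cite[Theorem 2.7]{Baek}}]
\label{thm:set}
Let $n\ge3$. Every 4-cap free configuration with at least $\binom{n-1}{2}+2$ points contains an $n$-cup or a $(3,n-1)$-gon.
\end{theorem}

The following two kinds of edges play the role of the slope labels in \cite{Baek}.

\begin{definition}
An \emph{edge} $xy$ is a pair of points $x<y$. It is \emph{falling} if $xyz$ is a cup for every $z>y$, and \emph{rising} if $wxy$ is a cup for every $w<x$. An edge may be both. We write $\beta(x)$ for the largest size of a cup ending at $x$, and $\gamma(x)$ for the largest size of a cup starting at $x$.
\end{definition}

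Thus if $xy$ is falling, $x$ can be prepended to any cup starting at $y$. If $xy$ is rising, $y$ can be appended to any cup ending at $x$. Reversing the order of the points exchanges falling with rising and $\beta$ with $\gamma$.

\begin{lemma}
\label{lem:edge}
In a 4-cap free configuration, every edge is falling or rising. In particular, an edge $xy$ with $\beta(x)\ge\beta(y)$ is falling.
\end{lemma}

\begin{proof}
If $xy$ is neither, there are caps $wxy$ and $xyz$, and $wxyz$ is a 4-cap. If $xy$ is rising, then $\beta(y)>\beta(x)$.
\end{proof}

\section{Pivots of 4-cap free planar sets}
\label{sec:pivot}

\begin{definition}
A point $q$ is a \emph{pivot} if every edge $xq$ is rising and every edge $qy$ is falling. Equivalently, $q$ is not an endpoint of any 3-cap.
\end{definition}

\begin{lemma}
\label{lem:pivot}
Every nonempty 4-cap free planar set has a pivot.
\end{lemma}

\begin{proof}
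Falling edges are transitive. Indeed, if $xy$ and $yz$ are falling and $w>z$, then $xyzw$ is a cup. In the plane a subset of a cup is a cup, so $xzw$ is a cup. Hence $xz$ is falling. By symmetry, rising edges are transitive too.

Let $q$ be the last point such that every edge ending at $q$ is rising. It exists because the first point has this property vacuously. Suppose that some edge $qy$ is not falling, and take the first such $y$. Then $qy$ is rising, and by transitivity so is $xy$ for every $x<q$. If $q<x<y$, then $qx$ is falling and $qy$ is not, so $xy$ is not falling and must be rising. Thus every edge ending at $y$ is rising, contrary to the choice of $q$.
\end{proof}

\section{Laced cups}
\label{sec:laced}

\begin{definition}[{\cite[Definition 4.5]{Baek}}]
An $m$-cup from $p$ to $r$ is \emph{laced} if $\beta(p)+\gamma(r)\ge m$.
\end{definition}

A cup that is laced in a subconfiguration is also laced in the whole configuration. We first show how a laced cup produces a polygon.

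\begin{lemma}
\label{lem:finish}
Let $n\ge 3$, and let a configuration contain a laced $(n-1)$-cup $C$ from $p$ to $r$ and a point $q$. Suppose that either
\begin{enumerate}
\item[(a)] $p<q<r$, the edge $pq$ is rising, and the edge $qr$ is falling; or
\item[(b)] $q$ is a pivot and $q\notin C$.
\end{enumerate}
Then the configuration contains an $n$-cup or a $(3,n-1)$-gon.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw[gray] (-1.4,1.2)--(-0.7,0.4)--(0,0);
\draw[gray] (3,0)--(3.8,0.5);
\draw[very thick] (0,0)--(0.7,-1.1)--(1.5,-1.4)--(2.3,-1.1)--(3,0)--(1.5,0.7)--cycle;
\foreach \x/\y in {-1.4/1.2,-0.7/0.4,0/0,0.7/-1.1,1.5/-1.4,2.3/-1.1,3/0,3.8/0.5,1.5/0.7}
  \fill (\x,\y) circle (2.2pt);
\node[above] at (0,0.05) {$p$};
\node[above] at (1.5,0.75) {$q$};
\node[above] at (3,0.05) {$r$};
\node at (1.5,-1.8) {$C$};
\node at (-1.3,0.5) {$B$};
\node at (3.7,0) {$E$};
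\end{scope}
\begin{scope}[xshift=7cm]
\draw[gray] (0,0)--(0.7,-1.1)--(1.5,-1.4)--(2.3,-1.1)--(3,0);
\draw[very thick] (-1.4,1.2)--(-0.7,0.4)--(0,0)--(1.5,-0.3)--(3,0)--(3.8,0.5);
\foreach \x/\y in {-1.4/1.2,-0.7/0.4,0/0,0.7/-1.1,1.5/-1.4,2.3/-1.1,3/0,3.8/0.5,1.5/-0.3}
  \fill (\x,\y) circle (2.2pt);
\node[above] at (0,0.05) {$p$};
\node[above] at (1.5,-0.25) {$q$};
\node[above] at (3,0.05) {$r$};
\node at (1.5,-1.8) {$C$};
\node at (-1.3,0.5) {$B$};
\node at (3.7,0) {$E$};
\end{scope}
\end{tikzpicture}
\caption{The two outcomes of Lemma \ref{lem:finish}(a) for $n=6$.}
\label{fig:finish}
\end{figure}

\begin{proof}
(a) See Figure \ref{fig:finish}. If $pqr$ is a cap, it forms a $(3,n-1)$-gon with $C$. Suppose that it is a cup. Take a longest cup $B$ ending at $p$ and a longest cup $E$ starting at $r$. Since $Bq$, $pqr$, and $qE$ are cups, so is $BqE$. Its size is $\beta(p)+1+\gamma(r)\ge n$.

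(b) If $q<p$, then $qC$ is an $n$-cup. If $q>r$, then $Cq$ is an $n$-cup. Otherwise (a) applies.
\end{proof}

We find a laced $m$-cup by induction on $m$. Fix $m\ge2$ and a 4-cap free configuration $S$, and compute $\beta$ and $\gamma$ in $S$. Call $x$ a \emph{junction} if $\beta(x)\ge m$ and $\gamma(x)\ge m-1$. Any $m$-cup ending at a junction is laced.

For each $i=1,\dots,m-1$, mark the first point of $S$ with $\beta\ge i$, if there is one. Let $S'$ be the set of unmarked points, so that $|S'|\ge|S|-(m-1)$. For $x\in S'$ with $\beta(x)<m$, let $x^*$ be the point marked for $i=\beta(x)$. Then $x^*<x$ and $\beta(x^*)\ge\beta(x)$, so $x^*x$ is falling by Lemma \ref{lem:edge}.

\begin{lemma}
\label{lem:lift}
Suppose that $S$ has no junction, and let $C$ be an $(m-1)$-cup in $S'$ from $p$ to $r$. Then $\beta(p)<m$, so $p^*C$ is an $m$-cup. If $C$ is laced in $S'$, then $p^*C$ is laced in $S$.
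\end{lemma}

\begin{proof}
We have $\beta(p)<m$ because $\gamma(p)\ge m-1$ and $p$ is not a junction. If $C$ is laced in $S'$, there is a cup $B$ in $S'$ from some point $z$ to $p$ with $|B|+\gamma(r)\ge m-1$. If $\beta(z)\ge m$, then $z<p$ and $zp$ is falling by Lemma \ref{lem:edge}. The cup $zC$ would then make $z$ a junction. So $\beta(z)<m$, and $z^*B$ is a cup ending at $p$. Therefore $\beta(p^*)\ge\beta(p)\ge|B|+1$, which gives $\beta(p^*)+\gamma(r)\ge m$.
\end{proof}

\begin{lemma}
\label{lem:one}
For $m\ge1$, every 4-cap free configuration $S$ with more than $\binom m2$ points contains a laced $m$-cup.
\end{lemma}

\begin{proof}
For $m=1$ take any point. Let $m\ge2$. If $S$ has a junction, take an $m$-cup ending there. Otherwise, since $|S'|>\binom{m-1}{2}$, induction gives a laced $(m-1)$-cup in $S'$, and Lemma \ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
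Let $S$ be a 4-cap free planar set of at least $\binom{n-1}{2}+2$ points. By Lemma \ref{lem:pivot}, it has a pivot $q$. By Lemma \ref{lem:one}, $S\setminus\{q\}$ contains a laced $(n-1)$-cup. By Lemma \ref{lem:finish}(b), $S$ contains an $n$-gon.

Sharpness is known \cite{ETV}, and we include an example for completeness. Put $M=\binom{n-1}{2}+1$, and let $\pi$ be the permutation
\[
1;\quad 3,2;\quad 6,5,4;\quad\dots;\quad M
\]
made of decreasing blocks of lengths $1,2,\dots,n-2$ followed by the single entry $M$. Consider the points $(j,M^{\pi_j})$ for $1\le j\le M$. Any two heights differ by a factor of at least $M$. So a triple is a cap if its middle point is its highest, and a cup otherwise. In particular there is no 4-cap, and the last point lies in no 3-cap.

The lower boundary of an $n$-gon would therefore have at least $n-1$ vertices, and $n$ vertices if it used the last point. Either way, the first $n-2$ blocks would contain an $(n-1)$-cup. But a cup in these blocks descends within one block, say the $i$th, and then ascends through at most one point of each later block. It has at most $i+(n-2-i)=n-2$ points.
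\end{proof}

\section{Arbitrary configurations}
\label{sec:general}

Planarity was used in the upper bound only to find the pivot and to read the outcome as a convex polygon. A general 4-cap free configuration need not have a pivot. An example is the configuration on $1<\dots<5$ whose only 3-caps are $123$, $134$, and $245$. For Theorem \ref{thm:set} we therefore return to Baek's pair of cups \cite[Theorem 5.10]{Baek}. Lemma \ref{lem:lift} supplies most of the inductive step, and an extremal choice shortens the case analysis of \cite[Lemmas 5.3 and 5.7]{Baek}.

\begin{lemma}
\label{lem:two}
Let $m\ge2$, and let $S$ be a 4-cap free, $(m+1)$-cup free configuration with at least $\binom m2+2$ points. Then $S$ contains laced $m$-cups $C_1$ from $p_1$ to $r_1$ and $C_2$ from $p_2$ to $r_2$ with $p_1<p_2$ and $r_1<r_2$.
\end{lemma}

\begin{proof}
For $m=2$, take points $x<y<z$ and the cups $xy$ and $yz$. Let $m\ge3$.

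Suppose first that $S$ has no junction. Then $S'$ has no $m$-cup: its first point $x$ would satisfy $\beta(x)<m$, and $x^*$ would extend it. Induction gives laced $(m-1)$-cups $C_1,C_2$ in $S'$ with $p_1<p_2$ and $r_1<r_2$. By Lemma \ref{lem:lift}, $p_1^*C_1$ and $p_2^*C_2$ are laced $m$-cups in $S$. The edge $p_1p_2$ is not falling, since $p_1C_2$ would be an $m$-cup in $S'$. So $\beta(p_1)<\beta(p_2)\le\beta(p_2^*)$. The penultimate point of a longest cup ending at $p_2^*$ thus has $\beta\ge\beta(p_1)$. Hence $p_1^*<p_2^*$, as required.

The statement is invariant under reversing the order, so we may now assume that both $S$ and its reverse have junctions. Let $q$ be the first point with $\beta(q)\ge m$ and $\gamma(q)\ge m-1$. Let $p$ be the last point with $\gamma(p)\ge m$ and $\beta(p)\ge m-1$. All $m$-cups ending at $q$ or starting at $p$ are laced. It suffices to find an $m$-cup that ends at $q$ and starts before $p$. Symmetry then gives one that starts at $p$ and ends after $q$, and these two are the required pair.

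Take an $m$-cup $D$ ending at $q$. If it does not start before $p$, its second point $b$ satisfies $p<b<q$. As $\beta(p)\ge m-1$, some $(m-2)$-cup $A$ ends at a point $a<p$. If $ab$ is falling, replace the first point of $D$ by $a$. Otherwise $Ab$ is a cup, so $\beta(b)\ge m-1$, and the choice of $p$ forces $\gamma(b)<m$. Since $\gamma(q)\ge m-1$, the edge $bq$ is not falling. So it is rising, and $Abq$ is the cup we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
Assume that there is no $n$-cup, and take $C_1,C_2$ from Lemma \ref{lem:two} with $m=n-1$. No edge ending at $p_2$ is falling, as it would extend $C_2$. No edge starting at $r_1$ is rising, as it would extend $C_1$. By Lemma \ref{lem:edge}, the former edges are all rising, the latter are all falling, and $p_2\le r_1$.

If $p_2=r_1$, this point is a pivot. Lemma \ref{lem:one} gives a laced $(n-1)$-cup avoiding it, and Lemma \ref{lem:finish}(b) applies. Otherwise $p_1<p_2<r_1<r_2$. If $p_2r_1$ is falling, apply Lemma \ref{lem:finish}(a) to $C_1$ with $q=p_2$. If it is rising, apply the same lemma to $C_2$ with $q=r_1$.
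\end{proof}

\begin{thebibliography}{99}

\bibitem{Baek} J. Baek, \emph{On the Erd\H{o}s--Tuza--Valtr conjecture}, arXiv:2206.04260, 2022.

\bibitem{BB} J. Baek and M. Balko, \emph{The Erd\H{o}s--Szekeres conjecture revisited}, 41st International Symposium on Computational Geometry (SoCG 2025), LIPIcs 332, Article 13.

\bibitem{BV} M. Balko and P. Valtr, \emph{A SAT attack on the Erd\H{o}s--Szekeres conjecture}, European J. Combin. 66 (2017), 13--23.

\bibitem{ES35} P. Erd\H{o}s and G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. 2 (1935), 463--470.

\bibitem{ES60} P. Erd\H{o}s and G. Szekeres, \emph{On some extremum problems in elementary geometry}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 3--4 (1960/61), 53--62.

\bibitem{ETV} P. Erd\H{o}s, Zs. Tuza, and P. Valtr, \emph{Ramsey-remainder}, European J. Combin. 17 (1996), 519--532.

\bibitem{HMPT} A. F. Holmsen, H. N. Mojarrad, J. Pach, and G. Tardos, \emph{Two extensions of the Erd\H{o}s--Szekeres problem}, J. Eur. Math. Soc. 22 (2020), 3981--3995.

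\bibitem{HSS} Y. Hu, G. Shao, and G. Shen, \emph{A new upper bound for the Erd\H{o}s--Szekeres conjecture}, arXiv:2611.29344, 2026.

\bibitem{MS} G. Moshkovitz and A. Shapira, \emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem}, Adv. Math. 262 (2014), 1107--1129.

\bibitem{SSW} B. Sands, N. Sauer, and R. Woodrow, \emph{On monochromatic paths in edge-coloured digraphs}, J. Combin. Theory Ser. B 33 (1982), 271--275.

\bibitem{Suk} A. Suk, \emph{On the Erd\H{o}s--Szekeres convex polygon problem}, J. Amer. Math. Soc. 30 (2017), 1047--1053.

\bibitem{SP} G. Szekeres and L. Peters, \emph{Computer solution to the 17-point Erd\H{o}s--Szekeres problem}, ANZIAM J. 48 (2006), 151--164.

\bibitem{TV} G. T\'oth and P. Valtr, \emph{Note on the Erd\H{o}s--Szekeres theorem}, Discrete Comput. Geom. 19 (1998), 457--459.

\bibitem{Poly} \emph{The Erd\H{o}s--Szekeres conjecture up to a polynomial factor}, preprint, arXiv:2612.37321, 2026.

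\end{thebibliography}

\end{document}
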